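# NATURAL MEASURES NEAR CHAOTIC QUADRATIC MAPS — AN ELEMENTARY APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thunberg showed that near a Benedicks–Carleson map of the quadratic family there are super-stable cycles whose measures approximate the measure on any given periodic repeller, and also the absolutely continuous invariant measure if the critical point is generic for it. We give a short proof of these results and of the two theorems accompanying them. It uses no parameter partitions, bound periods, escape times or distortion estimates. The main observation is that two nearby critical orbits with the same signs are close on average, which follows from compactness. The only dynamical theorem quoted in the argument is that a non-repelling cycle attracts the critical point.

## 1. Definitions, statements and related results

### 1.1. Introduction

Let $f_a(x)=1-ax^2$, $0<a\le 2$, act on $I=[-1,1]$. A point $x$ is *generic* for a measure $\nu$ if
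$$\frac1n\sum_{k=0}^{n-1}\delta_{f_a^k(x)}\xrightarrow{\ \text{weak}^*\ }\nu .$$
The measure is *natural* if its generic points form a set of positive Lebesgue measure. When $f_a$ has an attracting cycle or an absolutely continuous invariant probability measure (*acip*), it has a unique natural measure $\mu_a$, namely the uniform measure on the cycle or the acip ([BL91], [MS93]). We write $\Psi(a)=\mu_a$.

A parameter is *super-stable* if $0$ is periodic. It is *Collet–Eckmann* if there are $\kappa,\lambda>0$ such that $|Df_a^n(1)|\ge\kappa e^{\lambda n}$ for all $n\geq0$.

**Theorem** (Benedicks and Carleson, [BC85], [BC91]). *There are constants $0<\alpha\le\lambda/4$ and a set $\mathcal A\subset[\sqrt2,2]$ of positive measure such that, for $a\in\mathcal A$, the map $f_a$ has an acip and*
$$|Df_a^n(1)|\ge e^{\lambda n},\qquad |f_a^n(0)|\ge e^{-\alpha n}\qquad(n\ge1).\tag{1.1}$$

We take $\mathcal A$ to be exactly the set of [Thu98, §2.2], which lies close to $2$ and has $\alpha<\lambda/300$. Its inductive construction plays no part below: the proofs of Theorems A–D apply to any $a\in[\sqrt2,2]$ satisfying (1.1) with $\alpha\le\lambda/4$.

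### 1.2. Theorems and corollaries

These are the four theorems of [Thu98], with the same lettering. The first two are stated in a more general form.

**Theorem A.** *Let $a$ be Collet–Eckmann, for instance $a\in\mathcal A$. There are super-stable parameters $a_n$, with periods $r_n$, such that*

(i) *$a_n\to a$;*

(ii) *$r_n\uparrow\infty$;*

(iii) *if $0$ is generic under $f_a$ for a measure $\nu$, for instance $\nu=\mu_a$, then $\mu_{a_n}\to\nu$ weak\*.*

**Theorem B.** *Let $a\in\mathcal A$, and let $z(b)$ be a continuous real function of the parameter near $a$, with $z(a)\in[1-a,1]$. Then*
$$a\in\operatorname{cl}\{\,b\mid f_b^N(0)=z(b)\text{ for some }N\,\}.$$
*In particular this holds for the continuation of any point of any hyperbolic set of $f_a$.*

*Remark 1.* A hyperbolic set $\Gamma=f_a(\Gamma)\subset I$ lies in $f_a(I)=[1-a,1]$, and its points continue continuously, so the last assertion is a special case of the first. The condition on $z(a)$ is necessary, since the critical orbit of $f_b$ stays in $[1-b,1]$ for $b\geq 1$.

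**Theorem C.** *Let $a\in\mathcal A$, and let $\{x_1,\dots,x_p\}\subset I$ be a hyperbolic repelling cycle of $f_a$. There are super-stable parameters $a_n\to a$ with $\mu_{a_n}\to\frac1p\sum_{i=1}^p\delta_{x_i}$ weak\*.*

**Theorem D.** *The conclusion of Theorem C also holds for any $a\in(0,2]$ and any hyperbolic repelling cycle on which the critical orbit of $f_a$ lands.*

For $a\in\mathcal A$ the fixed point in $(0,1)$ is repelling, and its point mass is not the acip. So $\Psi$ is discontinuous at $a$, by Theorem C. A set of full measure meets $\mathcal A$, and the $a_n$ can be moved slightly into such a set, because $\Psi$ is continuous near each super-stable parameter. Hence:

**Corollary 1.** *$\Psi$ is discontinuous at each point of $\mathcal A$, and none of its restrictions to a set of full measure is continuous.*

The maps in Theorem D have an acip [Mis81], which gives:

**Corollary 2.** *$\Psi$ is discontinuous at each parameter whose critical orbit lands on a repelling cycle.*

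### 1.3. Related results

Thunberg's proof follows parameter intervals through the Benedicks–Carleson induction. It finds super-stable parameters at escape times and compares critical orbits by summing over free and bound periods. Theorem D is given a separate construction there. Here it is a special case of Theorem A. The deduction of Theorem C from Theorems B and D is Thunberg's, and we keep it.

We have not been able to consult the journal version [Thu01]. As we recall it, it covers more general families and extends some results to non-renormalizable quadratic maps. We therefore claim no priority for the wider range of parameters, and we treat only the quadratic family.

Further results on discontinuity of $\Psi$ are in [Tsu96], [DT16] and [DK18]. The usual way to unfold a chaotic map is to carry a small parameter interval to a definite size with bounded distortion, as in [Tsu93], [DM16] and [DK18]. Our argument never needs to reach a definite size.

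Several ingredients are borrowed.

- Lemma 1 is the classical homterval argument [MS93, §II.3].
- Lemma 2 and its proof are due to Levin [Lev02]; see also [Avi02]. The contraction principle behind it goes back to Thurston [DH93]. We include the proof, which is short for real parameters.
- Lemma 3 is a form of the known transitivity of Benedicks–Carleson maps [You92].
- Controlling the statistics of a critical orbit through its itinerary is an idea of Hofbauer and Keller [HK90], based on kneading theory [MT88].
- The statement of Lemma 5 follows from the much deeper density of hyperbolicity ([GS97], [Lyu97]), which we do not use. Levin deduced instability in the complex family from Lemma 2 by Cauchy estimates. Lemma 5 is a real counterpart.
- The proof of Theorem B imitates, on the real line, the familiar normal-families argument for the density of Misiurewicz parameters.

What we add is the averaged shadowing of Lemma 4 and its double use, first to produce the super-stable parameters and then to identify their measures.

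## 2. Properties of the set $\mathcal A$

The coordinate $w=-ax$ turns $f_a$ into
$$q_a(w)=w^2-a\qquad\text{on } I_a=[-a,a]\subset[-2,2].$$
Put
$$c_n(a)=q_a^n(0)=-a f_a^n(0),\qquad D_n=\prod_{j=1}^n 2c_j(a)=Df_a^n(1),\qquad D_0=1 .$$
The interval $[1-a,1]$ becomes $[c_1(a),c_2(a)]$.

Throughout this section $a$ is a fixed Collet–Eckmann parameter, and we write $q=q_a$, $c_n=c_n(a)$. Since $D_n\neq0$, we have $c_n\ne0$ for all $n\ge1$. Only §2.3 requires $a\in\mathcal A$.

### 2.1. Intervals that never fold

We quote one theorem, due to Fatou and, in the real setting, to Singer ([Sin78], [MS93, §II.6]): *a cycle of a real quadratic polynomial with multiplier in $[-1,1]$ attracts the critical orbit.* Such a cycle would force $\limsup\frac1n\log|D_n|\le0$. So all cycles of $q$ are repelling.

**Lemma 1.** *Let $T\subset I_a$ be a compact interval such that no $q^j(T)$, $j\ge0$, has $0$ in its interior. Then $\sum_{j\ge0}|q^j(T)|\le4$.*

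*Proof.* It suffices to show that the intervals $q^j(T)$ have disjoint interiors. Suppose instead that $U=\operatorname{int}q^i(T)$ meets $q^p(U)=\operatorname{int}q^{i+p}(T)$ for some $p\geq1$. Then $H=\bigcup_{k\ge0}q^{kp}(U)$ is an interval, $q^p(H)\subset H$, and no iterate of $H$ contains $0$. Thus $g=q^{2p}$ is an increasing map of $\overline H$ into itself.

The function $g(w)-w$ is $\ge0$ at the left end of $\overline H$ and $\le0$ at the right end. It therefore has a zero at which its derivative is not positive. This is a periodic point with $0\le g'\le1$, a contradiction. $\square$

### 2.2. Transversality

**Lemma 2** (Levin). *The sum $\tau=\sum_{n\ge0}1/D_n$ is not zero.*

*Proof.* The function
$$Q(z)=\sum_{n\ge0}\frac1{D_n\,(z-c_{n+1})}$$
is holomorphic on $\mathbb C\setminus[-2,2]$. It is integrable with respect to area on bounded sets, since $\sum 1/|D_n|<\infty$. For non-real $z=q(w)$ and real $x\neq0$,
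$$\frac1{4w^2}\Big(\frac1{w-x}+\frac1{-w-x}\Big)=\frac1{2x}\Big(\frac1{w^2-x^2}-\frac1{w^2}\Big)=\frac1{2x}\Big(\frac1{z-q(x)}-\frac1{z-c_1}\Big).$$
Take $x=c_{n+1}$, divide by $D_n$ and sum over $n\ge0$. This gives
$$\frac{Q(w)+Q(-w)}{4w^2}=Q(z)-\frac{\tau}{z-c_1}.$$

Suppose $\tau=0$, and let $B=\{|z|<3\}$. The map $q$ is two-to-one with Jacobian $4|w|^2$, and $q^{-1}(B)\subset\{|w|<\sqrt5\}$. So
$$\int_B|Q|=\frac12\int_{q^{-1}(B)}|Q(w)+Q(-w)|\le\int_{q^{-1}(B)}|Q|\le\int_{|w|<\sqrt5}|Q| .$$
Hence $Q$ vanishes on the annulus $\sqrt5<|z|<3$, and therefore on the connected set $\mathbb C\setminus[-2,2]$.

But $c_{n+1}-c_1=c_n^2\ne0$ for $n\ge1$. Dominated convergence then gives $iy\,Q(c_1+iy)\to1$ as $y\downarrow0$, a contradiction. $\square$

### 2.3. Covering

The next lemma is needed only for Theorems B and C.

**Lemma 3.** *Let $a\in\mathcal A$ and $r\ge1$, and let $T$ be the closed interval with endpoints $0$ and $c_r$. Then $W=\bigcup_{k\ge0}q^k(T)$ contains $[c_1,c_2]$.*

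*Proof.* Let $V$ be the component of $W$ containing $T$. Each $q^j(V)$ is a connected subset of $W$, so it is either contained in $V$ or disjoint from $V$. As $c_r\in V\cap q^r(V)$, there is a least $p\ge1$ with $q^p(V)\subset V$. If $p=1$, then $V$ contains $c_1$ and $c_2$, and we are done.

Suppose $p\ge2$. For $0<j<p$ the interval $q^j(V)$ contains $c_j$ and $c_{p+j}$ but not $0$. These two points thus have the same sign, and
$$(c_j+c_{p+j})^2\ge|2c_j|\,|2c_{p+j}| .$$

Let $w_0=(1-\sqrt{1+4a})/2\in[-1,0)$, a fixed point of $q$. Neither $w_0$ nor $-w_0$ is in $V$, since otherwise $w_0$ would lie in both $q(V)$ and $q^p(V)\subset V$. So $V\subset(-1,1)$, and in particular $|c_p|,|c_{2p}|<1$.

Starting from $c_{p+1}-c_1=c_p^2$ and factoring differences of squares, we get
$$c_{2p}-c_p=c_p^2\prod_{j=1}^{p-1}(c_j+c_{p+j}).$$
Consequently
$$4>(c_{2p}-c_p)^2\ge c_p^4\,\frac{|D_{2p}|}{4|c_pc_{2p}|}\ge\frac{|c_p|^3|D_{2p}|}4 ,$$
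that is, $|D_{2p}|<16|c_p|^{-3}$. On the other hand, (1.1) with $\lambda\geq4\alpha$ and $a\ge\sqrt2$ gives
$$|D_{2p}|\ge e^{8\alpha p}\ge(a/|c_p|)^8\ge16|c_p|^{-8}.$$
Since $|c_p|<1$, this is a contradiction. $\square$

## 3. Shadowing

We now compare the critical orbit of a Collet–Eckmann parameter $a$ with that of a nearby parameter $b\in(0,2]$.

**Lemma 4.** *For every $\epsilon>0$ there are $\eta>0$ and $C$ with the following property. If $|b-a|<\eta$ and $c_j(a)c_j(b)\ge0$ for $1\le j\le n$, then*
$$\sum_{j=1}^n|c_j(a)-c_j(b)|\le\epsilon n+C .$$

*Proof.* Fix an integer $K\ge5/\epsilon$. We claim that there is an integer $L\ge K$ such that, for $|b-a|<1/L$, $x\in I_a$ and $y\in I_b$,
$$q_a^j(x)\,q_b^j(y)\ge0\ \text{ for }0\le j<L\quad\Longrightarrow\quad\sum_{j=0}^{K-1}|q_a^j(x)-q_b^j(y)|\le5 .\tag{3.1}$$

Otherwise, take a counterexample for each $L$ and pass to a convergent subsequence as $L\to\infty$. We obtain $x,y\in I_a$ with
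$$q_a^j(x)\,q_a^j(y)\ge0\ \text{ for all }j\geq0,\qquad \sum_{j=0}^{K-1}|q_a^j(x)-q_a^j(y)|\ge5 .$$
Let $T$ be the interval with endpoints $x,y$. By induction, $q_a^j(T)$ has endpoints $q_a^j(x),q_a^j(y)$ and does not have $0$ in its interior. This contradicts Lemma 1 and proves the claim.

Put $\eta=1/L$, and cut $1,\dots,n$ into consecutive blocks of length $K$. By (3.1), a block starting at an index $i\le n-L+1$ contributes at most $5\le\epsilon K$ to the sum. Fewer than $L$ indices remain, and each contributes at most $4$. So $C=4L$ will do. $\square$

**Lemma 5.** *Every interval $(a-\eta,a)$, $0<\eta<a$, contains a super-stable parameter.*

*Proof.* Suppose that no $c_j$, $j\geq1$, vanishes on $(a-\eta,a)$. Then $c_j(a)c_j(b)>0$ for all $j\ge1$ and all $b$ in this interval. Set
$$\Delta_n=c_n(b)-c_n(a),\qquad P_n(b)=\prod_{j=1}^n\big(c_j(a)+c_j(b)\big),\qquad P_0=1 .$$
We have $\Delta_1=a-b$ and $\Delta_{n+1}=(c_n(a)+c_n(b))\Delta_n+(a-b)$. Hence
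$$\frac{\Delta_{n+1}}{P_n(b)}=(a-b)\sum_{j=0}^n\frac1{P_j(b)} .\tag{3.2}$$

We show that $|P_n(b)|$ grows exponentially, uniformly for $b$ near $a$. For numbers $x,y$ of the same sign, put $s=|x-y|/|x|$. Then $(x+y)/(2x)\ge\max\{1/2,\,1-s/2\}$, and $1-s/2\ge2^{-s}$ for $0\le s\le1$. It follows that
$$\log_2\frac{D_n}{P_n(b)}\le\sum_{j=1}^n\min\Big\{1,\frac{|\Delta_j|}{|c_j(a)|}\Big\}.\tag{3.3}$$

Let $\epsilon=\lambda/4$. As $0$ is not periodic for $q_a$, there is a $\delta>0$ such that successive visits of a $q_a$-orbit to $(-\delta,\delta)$ are at least $1/\epsilon$ steps apart. So the indices with $|c_j(a)|<\delta$ contribute at most $\epsilon n+1$ to (3.3).

By Lemma 4, applied with $\epsilon\delta$ in place of $\epsilon$, the other indices contribute at most $\epsilon n+C/\delta$, provided $b$ is close enough to $a$. For all such $b$ and all $n$, therefore,
$$|P_n(b)|\ge 2^{-1-C/\delta}\,2^{-\lambda n/2}\,|D_n|\ge\kappa'e^{\lambda n/2},$$
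with $\kappa'>0$ independent of $b$ and $n$.

Since $|\Delta_{n+1}|\le4$, letting $n\to\infty$ in (3.2) gives $\sum_{j\ge0}1/P_j(b)=0$. Now let $b\uparrow a$. Then $P_j(b)\to D_j$ for each $j$, and dominated convergence gives $\tau=0$. This contradicts Lemma 2. $\square$

## 4. Proof of Theorem A and Theorem B

We begin with Theorem A. For small $\eta>0$, let $r=r(\eta)\geq1$ be the least index such that $c_r$ has a zero in $(a-\eta,a)$. It exists by Lemma 5. Let $b=b(\eta)$ be such a zero.

The critical point of $q_b$ has least period $r$. For $1\le j<r$ the function $c_j$ has no zero on $[b,a]$. Hence
$$c_j(a)c_j(b)\ge0\qquad(1\le j\le r).$$
Moreover $r(\eta)\to\infty$ as $\eta\to0$, because each $c_j$ is continuous and $c_j(a)\ne0$. Choose $\eta_n\to0$ with $r_n=r(\eta_n)$ strictly increasing, and put $a_n=b(\eta_n)$. Then (i) and (ii) hold.

Lemma 4 shows that $\frac1{r_n}\sum_{j=1}^{r_n}|c_j(a)-c_j(a_n)|\to0$. We also have
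$$a\,|f_a^j(0)-f_{a_n}^j(0)|\le|c_j(a)-c_j(a_n)|+|a-a_n| .$$
So for every Lipschitz function $\varphi$ on $I$,
$$\Big|\int\varphi\,d\mu_{a_n}-\frac1{r_n}\sum_{j=1}^{r_n}\varphi(f_a^j(0))\Big|\le\frac{\operatorname{Lip}\varphi}{r_n}\sum_{j=1}^{r_n}|f_{a_n}^j(0)-f_a^j(0)|\longrightarrow0 .$$
If $0$ is generic for $\nu$, the average on the left tends to $\int\varphi\,d\nu$. Lipschitz functions are dense in $C^0(I)$, so (iii) follows. $\square$

We turn to Theorem B. Put $\zeta(t)=-tz(t)$, so that $\zeta(a)\in[c_1(a),c_2(a)]$. By Lemma 5 we can take a super-stable parameter $b_0<a$ as close to $a$ as we wish. Let $r$ be its period.

For $t\in[b_0,a]$, let $T_t$ be the closed interval with endpoints $0$ and $c_r(t)$. By Lemma 3 there is a $k$ with $\zeta(a)\in q_a^k(T_a)$. Write
$$q_t^k(T_t)=[u(t),v(t)].$$
The functions $u,v$ are continuous, being the minimum and maximum of $q_t^k(s\,c_r(t))$ over $0\le s\le1$. An endpoint of the image of an interval under $q_t$ is the image of an endpoint or of $0$. By induction, $u(t)$ and $v(t)$ therefore lie on the critical orbit of $q_t$.

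Consider the continuous function
$$h(t)=\big(\zeta(t)-u(t)\big)\big(v(t)-\zeta(t)\big).$$
We have $h(a)\ge0$ by the choice of $k$. We have $h(b_0)\le0$ because $T_{b_0}$ is a point, so that $u(b_0)=v(b_0)$. Thus $h(b)=0$ for some $b\in[b_0,a]$. Then $\zeta(b)=c_N(b)$ for some $N$, that is, $f_b^N(0)=z(b)$. $\square$

## 5. Proof of Theorem D

The critical orbit lands on a repelling cycle, so $0$ is not periodic and no $D_n$ vanishes. From the landing time on, each turn around the cycle multiplies $|D_n|$ by a fixed number greater than $1$. Hence $a$ is Collet–Eckmann. The point $0$ is generic for $\nu=\frac1p\sum_{i=1}^p\delta_{x_i}$, and Theorem A applies. $\square$

## 6. Proof of Theorem C

For $b$ near $a$, the cycle continues to a repelling cycle $\{x_1(b),\dots,x_p(b)\}$. Let $\nu_b$ be the uniform measure on it, and let $d$ be a metric for the weak\* topology.

By Theorem B there are $b_n\to a$ such that the critical orbit of $f_{b_n}$ lands on $x_1(b_n)$. By Theorem D there are super-stable parameters $a_n$ with
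$$|a_n-b_n|<1/n,\qquad d(\mu_{a_n},\nu_{b_n})<1/n .$$
Since $\nu_{b_n}\to\nu_a$, we conclude that $a_n\to a$ and $\mu_{a_n}\to\nu_a$. $\square$

## References

[Avi02] A. Avila, *Infinitesimal perturbations of rational maps*, Nonlinearity **15** (2002), 695–704.

[BC85] M. Benedicks and L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. **122** (1985), 1–25.

[BC91] M. Benedicks and L. Carleson, *The dynamics of the Hénon map*, Ann. of Math. **133** (1991), 73–169.

[BL91] A. M. Blokh and M. Yu. Lyubich, *Measurable dynamics of S-unimodal maps of the interval*, Ann. Sci. École Norm. Sup. **24** (1991), 545–573.

[DH93] A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. **171** (1993), 263–297.

[DK18] N. Dobbs and A. Korepanov, *On the timescale at which statistical stability breaks down*, arXiv:1807.03652.

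[DM16] N. Dobbs and N. Mihalache, *Diabolical entropy*, arXiv:1610.02563.

[DT16] N. Dobbs and M. Todd, *Free energy and equilibrium states for families of interval maps*, arXiv:1512.09245.

[GS97] J. Graczyk and G. Świątek, *Generic hyperbolicity in the logistic family*, Ann. of Math. **146** (1997), 1–52.

[HK90] F. Hofbauer and G. Keller, *Quadratic maps without asymptotic measure*, Comm. Math. Phys. **127** (1990), 319–337.

[Lev02] G. Levin, *On an analytic approach to the Fatou conjecture*, Fund. Math. **171** (2002), 177–196.

[Lyu97] M. Lyubich, *Dynamics of quadratic polynomials, I–II*, Acta Math. **178** (1997), 185–297.

[Mis81] M. Misiurewicz, *Absolutely continuous measures for certain maps of an interval*, Publ. Math. IHÉS **53** (1981), 17–51.

[MS93] W. de Melo and S. van Strien, *One-dimensional dynamics*, Springer, 1993.

[MT88] J. Milnor and W. Thurston, *On iterated maps of the interval*, Lecture Notes in Math. **1342**, Springer, 1988, 465–563.

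[Sin78] D. Singer, *Stable orbits and bifurcation of maps of the interval*, SIAM J. Appl. Math. **35** (1978), 260–267.

[Thu98] H. Thunberg, *Unfolding of chaotic quadratic maps — parameter dependence of natural measures*, arXiv:math/9806164.

[Thu01] H. Thunberg, *Unfolding of chaotic unimodal maps and the parameter dependence of natural measures*, Nonlinearity **14** (2001), 323–337.

[Tsu93] M. Tsujii, *Positive Lyapunov exponents in families of one dimensional dynamical systems*, Invent. Math. **111** (1993), 113–137.

[Tsu96] M. Tsujii, *On continuity of Bowen–Ruelle–Sinai measures in families of one dimensional maps*, Comm. Math. Phys. **177** (1996), 1–11.

[You92] L.-S. Young, *Decay of correlations for certain quadratic maps*, Comm. Math. Phys. **146** (1992), 123–138.
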